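\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Summarized arrays, recurrence, and Rasch models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under the Rasch model, the probability of a binary matrix depends only on its
row and column sums. A problem of Lauritzen asks for all laws on infinite
matrices with this property, and an answer has been available when the rows and
columns are also exchangeable. Here, we remove the exchangeability assumption.
We split every extreme law into independent irreducible ``blocks,'' and we
determine all blocks that are ``recurrent,'' in the sense that some two rows or
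some two columns differ infinitely often. These are Rasch models, or Rasch
models conditioned on the scores along one side. We deduce a de Finetti theorem
for the Rasch model, and a full representation whenever the matrix is stationary
in one of its two indices. We also prove a de Finetti theorem for the beta model
and find all exchangeable networks for which the degrees are sufficient. One
case of Lauritzen's problem, that of infinite blocks that are not recurrent,
remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Sufficiency offers a way to derive a statistical model from a judgment about
observable quantities. One names a summary of the data, declares data sets with
the same summary to be equally likely, and asks which laws on an infinite data
set respect this declaration. Such laws form a simplex. Its extreme points serve
as the model, and the mixing measure serves as the prior
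\citep{dynkin,lauritzen88}. The number of successes in a binary sequence leads
in this way to coin tossing. The transition counts of a sequence lead to Markov
chains, provided that the sequence is recurrent \citep{df80}.

For a binary matrix, such as a record of which persons solve which test items,
the natural summary is the list of row and column sums. This list is sufficient
in the model of \citet{rasch}, and a law for which it is sufficient is called
\emph{summarized}. The problem of finding the extreme summarized laws goes back
to \citet{lauritzen88}, who gave a sufficient condition and a necessary
condition for a given Rasch model to be extreme. Later,
\citet{lauritzen03,lauritzen08} represented the summarized laws that are also
exchangeable in both rows and columns. That work starts from the representation
of exchangeable arrays \citep{aldous}, which supplies latent parameters and
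conditional independence at the outset. To our knowledge, no representation has
been available without exchangeability. Yet the Rasch model itself is not
exchangeable, and neither is a test whose items are arranged by difficulty.

In this paper we obtain the parameters and the independence from sufficiency and
recurrence. After setting up the problem in Section~\ref{sec:arrays}, we reduce
it to irreducible \emph{blocks} in Section~\ref{sec:blocks}.
Section~\ref{sec:column} treats a single column. Section~\ref{sec:recurrent}
contains the main result, Theorem~\ref{thm:main}, which lists all recurrent
blocks, together with the representation theorems that follow from it. In
Section~\ref{sec:networks} we turn to networks summarized by their degrees.
\citet{lrs} showed that their marginal beta model is exchangeable and
summarized; we find every infinite network with these two properties.

Table~\ref{tab:summary} shows what we prove about a block of an extreme law, and
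also where we stop. We do not classify the infinite blocks in the last line, so
Lauritzen's problem is not solved here in full generality. Such blocks cannot
occur if either the rows or the columns form a stationary sequence.
Section~\ref{sec:transient} shows that they do occur otherwise.

\begin{table}[ht]
\centering
\begin{tabular}{ccl}
\hline
Rows recurrent & Columns recurrent & Law of the block\\
\hline
yes & yes & Rasch\\
yes & no & Rasch, given the column scores\\
no & yes & Rasch, given the row scores\\
no & no & uniform if finite; open if infinite\\
\hline
\end{tabular}
\caption{The blocks of an extreme summarized law. The rows are recurrent if some
two of them differ in infinitely many places, and likewise for the columns.}
\label{tab:summary}
\end{table}

\section{Summarized arrays}\label{sec:arrays}

Let $I$ and $J$ be disjoint sets, each finite or countably infinite, whose
elements we call \emph{rows} and \emph{columns}. An \emph{array} is an element
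of $\{0,1\}^{I\times J}$. A \emph{rectangle} is a set $A\times B$ with
$A\subseteq I$ and $B\subseteq J$ finite, and the \emph{margins} of an array on
a rectangle are its row and column sums there. The law $P$ of a random array $X$
is \emph{summarized} if, for every rectangle, $P(X_{A\times B}=x)$ depends on
$x$ only through its margins.

\begin{example}[The Rasch model]
Given positive numbers $(\alpha_i)$ and $(\beta_j)$, let the entries be
independent with
\[
P(X_{ij}=1)=\frac{\alpha_i\beta_j}{1+\alpha_i\beta_j}.
\]
On a rectangle, a pattern with row sums $r_i$ and column sums $c_j$ has
probability proportional to $\prod_i\alpha_i^{r_i}\prod_j\beta_j^{c_j}$. So this
law is summarized.
\end{example}

\begin{example}[A random classification]\label{ex:class}
Let $(\pi_i)$ be positive numbers with sum one. Independently for each column,
put a one in a single row, choosing row $i$ with probability $\pi_i$. A pattern
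on $A\times B$ has probability zero if some column sum exceeds one. Otherwise
its probability is $\prod_{i\in A}\pi_i^{r_i}\,(1-\sum_{i\in A}\pi_i)^{z}$,
where $z$ is the number of column sums equal to zero. This law is also
summarized, but its entries are dependent.
\end{example}

It is useful to express the definition as an invariance. Write $x\approx y$ if
the arrays $x$ and $y$ agree outside some rectangle and have the same margins on
it. A \emph{move} is a map on arrays that permutes the patterns on one
rectangle, preserving their margins, and fixes all other entries. A move on one
rectangle is also a move on any larger rectangle. Hence the moves form a
countable group, and a law is summarized exactly when every move preserves it.
An event or function is \emph{invariant} if it does not distinguish $x$ from $y$
when $x\approx y$.

We use the ergodic decomposition for countable groups \citep[see][]{dynkin}. A
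summarized law is extreme if and only if every invariant event has probability
zero or one. Moreover, every summarized law is a unique mixture of extreme ones,
which we call its \emph{components}. A property that holds almost surely under a
law holds almost surely under almost every component.

\section{Blocks}\label{sec:blocks}

Some entries may be fixed by the margins, as when one group of persons solves
every item in a group of easy items. To set such entries aside, we associate
with an array $x$ a directed graph $G(x)$ on $I\cup J$. It has an edge $i\to j$
if $x_{ij}=1$ and an edge $j\to i$ if $x_{ij}=0$. The \emph{blocks} of $x$ are
the strongly connected components of $G(x)$. A block is \emph{trivial} if it is
a single vertex. An array is \emph{irreducible} if it has just one block, and a
law is irreducible if it is carried by irreducible arrays. For finite matrices,
strong connectivity is familiar from the theory of estimation in the Rasch model
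\citep{fischer}, and the next lemma is a form of an observation of
\citet{ryser}.

\begin{lemma}\label{lem:cycles}
We have $x\approx y$ if and only if $G(y)$ arises from $G(x)$ by reversing
finitely many edge-disjoint directed cycles. In that case $x$ and $y$ have the
same blocks and the same edges between distinct blocks.
\end{lemma}

\begin{proof}
Changing finitely many entries preserves the margins exactly when every vertex
has as many reversed incoming edges as reversed outgoing edges. A finite set of
edges has this property exactly when it is an edge-disjoint union of directed
cycles. Reversing a cycle does not change which vertices can be reached from
which, and every cycle lies inside a block.
\end{proof}

Define a \emph{frame} to be a partition of $I\cup J$, together with values for
all entries whose row and column lie in different parts, such that the graph
obtained by contracting each part to a point has no directed cycle. The blocks
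of an array, with the entries between them, form a frame.

\begin{proposition}\label{prop:blocks}
A law is summarized and extreme if and only if the frame of $X$ is almost surely
constant and the subarrays on the nontrivial blocks are independent, each with
an extreme, irreducible, summarized law.
\end{proposition}

\begin{proof}
Let $P$ be extreme. By Lemma~\ref{lem:cycles} the frame is described by
countably many invariant events, so it is almost surely constant. Fix a
nontrivial block, and let $Q$ be the law of its subarray. This law is summarized
and irreducible. If $E$ is an invariant event for the subarray, then the event
that $X$ has the given frame and its subarray lies in $E$ is invariant, again by
Lemma~\ref{lem:cycles}. So $Q$ is extreme.

Now let $F$ be an event of positive probability determined by the entries
outside the subarray. Moves within the subarray preserve $F$, so the conditional
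law of the subarray given $F$ is summarized. It is also bounded by $Q/P(F)$, and
therefore it equals the extreme law $Q$. This proves independence.

In the other direction, let $P$ have the stated form. Let $x$ and $y$ be
patterns on a rectangle with the same margins, and suppose that $x$ has positive
probability. The cycles whose reversal turns $x$ into $y$ lie inside blocks. So
$x$ and $y$ agree between blocks and have the same margins within each block,
and they have the same probability. Thus $P$ is summarized. Finally, let $E$ be
invariant. If we fix all subarrays but one, the section of $E$ is invariant and
has probability zero or one. By independence, $E$ then agrees, up to a null set,
with an event that ignores any given finite collection of blocks. Kolmogorov's
zero--one law shows that $E$ is trivial.
\end{proof}

Any frame may be combined with any choice of laws for its nontrivial blocks, so
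it remains to find the extreme irreducible laws. On a finite block these are the
uniform laws on the irreducible matrices with given margins. We record one more
fact for later use:
\begin{equation}\label{eq:inside}
\text{two rows of one block can differ only in columns of that block.}
\end{equation}
Indeed, if $a\to j\to b$ and there is a path from $b$ to $a$, then $j$ lies in
the block of $a$ and $b$.

\section{A single column}\label{sec:column}

Suppose for the moment that row weights $\alpha\in(0,\infty)^I$ are known, where
$|I|\ge2$. Call the law of $Y\in\{0,1\}^I$ \emph{$\alpha$-canonical} if, for
each finite $A\subseteq I$, the ratio
\[
P(Y_A=y)\Big/\prod_{i\in A}\alpha_i^{y_i}
\]
depends on $y$ only through $\sum_i y_i$. The basic example is the law $B_t$ of
a Rasch column. Here $0<t<\infty$, and the coordinates are independent with
success probabilities $p_i(t)=\alpha_it/(1+\alpha_it)$. Which other examples
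exist depends on
\[
v(\alpha):=\sum_{i\in I}\frac{\alpha_i}{(1+\alpha_i)^2}.
\]
In each of two cases we define a parameter set $T$, laws $Q_t$, and a weight
function $w$.

If $v(\alpha)=\infty$, we set
\begin{equation}\label{eq:div}
T=(0,\infty),\qquad Q_t=B_t,\qquad w(t)=\frac{t}{(1+t)^2}.
\end{equation}

If $v(\alpha)<\infty$, let $\mathcal Y$ be the countable set of vectors that
differ in finitely many places from $(\ind\{\alpha_i>1\})_{i\in I}$. By the
Borel--Cantelli lemma, $B_1(\mathcal Y)=1$. The \emph{score} of
$y\in\mathcal Y$ is the integer $\sum_i(y_i-\ind\{\alpha_i>1\})$. Let $h(t)$ be
the $B_1$-probability that the score equals $t$, and set
\begin{equation}\label{eq:conv}
\begin{gathered}
T=\{t\in\mathbb Z: h(t-1)>0,\ h(t+1)>0\},\qquad
Q_t=B_1(\,\cdot\mid\text{score}=t),\\
w(t)=\frac{\min\{h(t-1),h(t+1)\}}{h(t)}.
\end{gathered}
\end{equation}
The support of $h$ is an interval of integers. Its endpoints, when it has any,
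are attained only by the constant vectors, and these are the scores that $T$
omits.

\begin{lemma}\label{lem:column}
In both cases the following hold.
\begin{enumerate}
\item The $\alpha$-canonical laws that give no mass to the two constant vectors
are exactly the mixtures of the laws $Q_t$, $t\in T$.
\item There is a measurable function $\tau$, unchanged by finite permutations of
the coordinates, such that $\tau(Y)=t$ almost surely under each $Q_t$.
\item For fixed rows $a\ne b$, the ratio $Q_t(Y_a\ne Y_b)/w(t)$ lies between two
positive constants that do not depend on $t$.
\end{enumerate}
\end{lemma}

The first two parts are a known weighted form of de Finetti's theorem; see
\citet{pitman78}, \citet{lauritzen88}, and \citet{barber}. We prove all three
parts in Appendix~\ref{app:column}.

\section{Recurrent blocks}\label{sec:recurrent}

The event that two given rows differ in infinitely many columns is invariant. We
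call an extreme law \emph{row-recurrent} if this event has probability one for
some pair of rows, and we define \emph{column-recurrent} in the same way.

Our task is to produce the weights $\alpha$, which Section~\ref{sec:column} took
as given. In the Rasch model, two persons are compared through the items that
exactly one of them solves \citep{rasch}. The next lemma shows that sufficiency
alone makes this comparison work, and that one recurrent pair of rows suffices
to calibrate all of the rows.

\begin{lemma}\label{lem:rows}
Let $P$ be an extreme, irreducible, row-recurrent summarized law. Then every two
rows differ infinitely often, and there is $\alpha\in(0,\infty)^I$ such that
\begin{equation}\label{eq:odds}
\alpha_b\,P(F,\ X_{aj}=1,\ X_{bj}=0)=\alpha_a\,P(F,\ X_{aj}=0,\ X_{bj}=1)
\end{equation}
for all rows $a\ne b$, all columns $j$, and all events $F$ determined by the
entries other than $X_{aj}$ and $X_{bj}$.
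\end{lemma}

\begin{proof}
First, we claim that for any rows $a\ne b$,
\begin{equation}\label{eq:positive}
P(X_{aj}=1\text{ and }X_{bj}=0\text{ for some }j)>0.
\end{equation}
Take an irreducible array $x$ and a shortest path $a\to j\to\cdots\to b$ in
$G(x)$. If $x_{bj}=0$, then $x$ lies in the event in \eqref{eq:positive}.
Otherwise the edge $b\to j$ closes the part of the path from $j$ to $b$ into a
directed cycle that avoids $a$. Reversing this cycle sets $x_{bj}=0$ and keeps
$x_{aj}=1$. So the images of the event under the countably many moves cover all
irreducible arrays, and the event cannot be null.

Second, suppose that rows $a$ and $b$ differ infinitely often. Fix an
enumeration of $J$, let $j_1<j_2<\cdots$ be the columns in which the two rows
differ, and put $\epsilon_m=X_{aj_m}$. Let $\mathcal G$ be the sigma-field
generated by all other rows and by the sums $X_{aj}+X_{bj}$, $j\in J$. The $j_m$
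are $\mathcal G$-measurable. Once $j_1,\dots,j_m$ are fixed, a permutation of
$\epsilon_1,\dots,\epsilon_m$ is effected by a move that leaves the generators
of $\mathcal G$ unchanged. Hence $(\epsilon_m)$ is exchangeable given
$\mathcal G$.

The limiting frequency of ones in $(\epsilon_m)$ is unaffected by changes to
finitely many entries of $X$. It is therefore invariant, and almost surely equal
to a constant $q_{ab}$. By de Finetti's theorem, the $\epsilon_m$ are
independent Bernoulli$(q_{ab})$ variables, independent of $\mathcal G$. Applying
\eqref{eq:positive} to $(a,b)$ and to $(b,a)$ gives $0<q_{ab}<1$. On the event
$\{j=j_m\}$, any $F$ as in the statement is determined by $\mathcal G$ and
$(\epsilon_l)_{l\ne m}$. Summing over $m$, we find
\begin{equation}\label{eq:r}
P(F,\ X_{aj}=1,\ X_{bj}=0)=r_{ab}\,P(F,\ X_{aj}=0,\ X_{bj}=1),
\end{equation}
where $r_{ab}=q_{ab}/(1-q_{ab})=1/r_{ba}$.

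Third, let $c$ be another row. The entries $X_{cj_m}$ are
$\mathcal G$-measurable, so $\epsilon_m\ne X_{cj_m}$ for infinitely many $m$.
Thus a row that differs infinitely often from one row does so from every other
row. Two applications of this fact show that every pair of rows differs
infinitely often. In particular, \eqref{eq:r} holds for all pairs.

Finally, take distinct rows $a,b,c$ and a column $j$ with
$P(X_{aj}\ne X_{bj})>0$. Write $P_{100}$ for the probability that
$(X_{aj},X_{bj},X_{cj})=(1,0,0)$, and so on. By \eqref{eq:r},
\begin{align*}
r_{ac}P_{001}&=P_{100}=r_{ab}P_{010}=r_{ab}r_{bc}P_{001},\\
r_{ac}P_{011}&=P_{110}=r_{bc}P_{101}=r_{ab}r_{bc}P_{011}.
\end{align*}
By the choice of $j$, at least one of these lines is positive. So
$r_{ac}=r_{ab}r_{bc}$. Fix a row $i_0$, and put $\alpha_{i_0}=1$ and
$\alpha_a=r_{ai_0}$ for $a\ne i_0$. Then $r_{ab}=\alpha_a/\alpha_b$, and
\eqref{eq:r} becomes \eqref{eq:odds}.
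\end{proof}

We can now list the recurrent blocks.

\begin{theorem}[Recurrent blocks]\label{thm:main}
Let $|I|\ge2$ and fix $i_0\in I$. Choose $\alpha\in(0,\infty)^I$ with
$\alpha_{i_0}=1$, and let $T$, $Q_t$, and $w$ be given by \eqref{eq:div} or
\eqref{eq:conv}. Choose $t_j\in T$, $j\in J$, such that
\begin{equation}\label{eq:diverge}
\sum_{j\in J}w(t_j)=\infty,
\end{equation}
and let the columns be independent, with column $j$ having law $Q_{t_j}$. The
resulting law is summarized, extreme, irreducible, and row-recurrent.
Conversely, every law with these four properties arises from exactly one such
choice of $\alpha$ and $(t_j)$.
\end{theorem}

\begin{proof}
We begin with the converse. Let $P$ have the four properties, and take $\alpha$
from Lemma~\ref{lem:rows}. Fix $j$, and let $Y$ be column $j$. A move changes
$Y$ by a finite permutation of its coordinates. So $\tau(Y)$ is invariant, and
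it is almost surely equal to a constant $t_j$. By irreducibility, $Y$ is almost
surely not a constant vector.

Let $F$ be an event of positive probability determined by the other columns. Any
two binary vectors on a finite set with the same sum are linked by
transpositions. Hence \eqref{eq:odds} shows that the conditional law of $Y$
given $F$ is $\alpha$-canonical. By Lemma~\ref{lem:column}(1), this law is a
mixture of the $Q_t$. Since $\tau(Y)=t_j$ almost surely,
Lemma~\ref{lem:column}(2) shows that it is $Q_{t_j}$, whatever the choice of
$F$. So $Y$ has law $Q_{t_j}$ and is independent of the other columns.

The columns being independent, the two Borel--Cantelli lemmas and
Lemma~\ref{lem:column}(3) show that
\begin{equation}\label{eq:bc}
\text{rows $a$ and $b$ almost surely differ infinitely often}
\iff\text{\eqref{eq:diverge} holds}.
\end{equation}
Thus $P$ has the stated form.

Now let $P$ be any law of the stated form. The probability of a pattern on a
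rectangle is $\prod_i\alpha_i^{r_i}$ times a function of the column sums, so $P$
is summarized. By \eqref{eq:bc}, any two rows $a$ and $b$ differ infinitely
often. Given the columns in which they differ, row $a$ has a one in each of
these independently with probability $\alpha_a/(\alpha_a+\alpha_b)$. So both
patterns occur, and all rows lie in one block. No column is constant, so every
column lies in this block as well. Moreover, almost surely,
\begin{equation}\label{eq:recover}
\lim_{m\to\infty}\frac{\epsilon_1+\dots+\epsilon_m}{m}
=\frac{\alpha_a}{\alpha_a+\alpha_b},
\qquad \tau\big((X_{ij})_{i\in I}\big)=t_j
\end{equation}
for all $a\ne b$ and all $j$, with $\epsilon_m$ as in the proof of
Lemma~\ref{lem:rows}. This proves that the parameters are unique.

It remains to see that $P$ is extreme. Almost every component of $P$ is
irreducible and row-recurrent, and it satisfies \eqref{eq:recover}. By the
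converse already proved, the component has the stated form. By
\eqref{eq:recover}, it has the same $\alpha$ as $P$, and then the same $(t_j)$.
So almost every component equals $P$.
\end{proof}

Transposing Theorem~\ref{thm:main} gives the column-recurrent laws. Note also
that an infinite block with finitely many rows is row-recurrent, since none of
its columns is constant. The only blocks left out are thus those with infinitely
many rows, infinitely many columns, and neither kind of recurrence.

\begin{example}[The Rasch model (continued)]\label{ex:rasch2}
If $v(\alpha)=\infty$, the law in Theorem~\ref{thm:main} is the Rasch model with
$\beta_j=t_j$, and \eqref{eq:diverge} says that $v(\beta)=\infty$. By symmetry,
this law is also column-recurrent. If $v(\alpha)<\infty$, all columns lie in
$\mathcal Y$, so the law is not column-recurrent.
\end{example}

\begin{example}[A random classification (continued)]
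Suppose that $J$ is infinite, that $\sum_i\alpha_i<\infty$, and that
$\alpha_i\le1$ for all $i$. Then the score of a column is its sum. Taking every
$t_j=1$ recovers Example~\ref{ex:class}, with $\pi_i$ proportional to
$\alpha_i$. In general, column $j$ chooses a set of $t_j$ rows with probability
proportional to the product of their weights.
\end{example}

We next pass from extreme laws to general ones. For the rest of this section,
$I$ and $J$ are two copies of $\N$.

\begin{theorem}[A de Finetti theorem for the Rasch model]\label{thm:definetti}
A law is a mixture of Rasch models with $v(\alpha)=v(\beta)=\infty$ if and only
if it is summarized and, almost surely, the array is irreducible, some two rows
differ infinitely often, and some two columns differ infinitely often. Under the
normalization $\alpha_1=1$, the mixing measure is unique.
\end{theorem}

\begin{proof}
Such Rasch models have the listed properties by Theorem~\ref{thm:main} and
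Example~\ref{ex:rasch2}, and so do their mixtures. In the other direction,
almost every component inherits the listed properties. There are only countably
many pairs of rows and of columns, so the component is row-recurrent and
column-recurrent. By Theorem~\ref{thm:main} and Example~\ref{ex:rasch2}, it is a
Rasch model with $v(\alpha)=v(\beta)=\infty$. These models are extreme and
distinct, which gives uniqueness.
\end{proof}

When one index is stationary, we need not assume irreducibility or recurrence.

\begin{theorem}\label{thm:stationary}
Let $P$ be summarized, and suppose that the columns form a stationary sequence.
Then almost every component of $P$ consists of a fixed frame and independent
blocks, with each nontrivial block distributed as in Theorem~\ref{thm:main}. If
the rows also form a stationary sequence, then each nontrivial block is a Rasch
model.
\end{theorem}

\begin{proof}
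By the Poincar\'e recurrence theorem, almost surely any two rows that differ in
some column differ in infinitely many. Consider a component with this property,
and decompose it by Proposition~\ref{prop:blocks}. A nontrivial block contains
two rows that differ. They differ infinitely often, and by \eqref{eq:inside}
they do so within the block. So the law of the block is row-recurrent, and
Theorem~\ref{thm:main} applies. If the rows are stationary, the block is
column-recurrent for the same reason, and Example~\ref{ex:rasch2} applies.
\end{proof}

\section{Summarized networks}\label{sec:networks}

A \emph{network} is a symmetric binary array $(X_{ij})$ indexed by pairs of
distinct elements of $\N$. Its law is \emph{summarized} if, for each $n$, the
probability of a graph on $\{1,\dots,n\}$ depends only on its degree sequence.
Moves, invariant events, and components are defined as in
Section~\ref{sec:arrays}, with degrees in place of margins. The counterpart of
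the Rasch model is the \emph{beta model} \citep{cds}, whose edges are
independent with odds $\alpha_i\alpha_j$.

\begin{theorem}[A de Finetti theorem for the beta model]\label{thm:beta}
A law on networks is a mixture of beta models with $v(\alpha)=\infty$ if and
only if it is summarized and, almost surely, for all $a\ne b$ there are
infinitely many vertices adjacent to $a$ and not to $b$.
\end{theorem}

\begin{proof}
In a beta model with $a$ and $b$ fixed, vertex $j$ is adjacent to $a$ and not to
$b$ with probability comparable to $\alpha_j/(1+\alpha_j)^2$, independently over
$j$. So the conditions are necessary.

For sufficiency we may assume that the law is extreme. Consider the vertices
outside $\{a,b\}$ that are adjacent to exactly one of $a$ and $b$. Permuting
their patterns preserves all degrees. So the second step of the proof of
Lemma~\ref{lem:rows} applies, with $0<q_{ab}<1$ now following from the
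hypothesis. The last step applies with $j\notin\{a,b,c\}$. We obtain $\alpha$
such that \eqref{eq:odds} holds whenever $a$, $b$, and $j$ are distinct.

Thus $Y=(X_{ij})_{i\ne j}$ is canonical for $(\alpha_i)_{i\ne j}$, given any
event of positive probability determined by the pairs not containing $j$. By
hypothesis $Y$ is not constant. If $v(\alpha)$ were finite,
Lemma~\ref{lem:column} would show that every neighborhood differs finitely from
$\{i:\alpha_i>1\}$, contrary to the hypothesis. So $v(\alpha)=\infty$. As in
Theorem~\ref{thm:main}, $\tau(Y)$ is a constant $t_j$, and $Y$ has law $B_{t_j}$
independently of the other edges. Hence all edges are independent, and edge $ij$
has odds $\alpha_it_j=\alpha_jt_i$. It follows that $t_j=c\alpha_j$ for a
constant $c$. This is the beta model with weights $\sqrt c\,\alpha$, and
rescaling does not affect the divergence of $v(\alpha)$.
\end{proof}

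For exchangeable networks we can dispense with any further hypothesis. Let $\nu$
be a probability measure on $\mathbb R^2$, and draw $(L_i,\Theta_i)$
independently from $\nu$. Given these variables, join $i$ and $j$ independently
with probability
\begin{equation}\label{eq:twoscale}
\begin{cases}
1&\text{if }L_i+L_j>0,\\
e^{\Theta_i+\Theta_j}/(1+e^{\Theta_i+\Theta_j})&\text{if }L_i+L_j=0,\\
0&\text{if }L_i+L_j<0.
\end{cases}
\end{equation}
We call this a \emph{two-scale beta model}. If $L_i\equiv0$, it is the marginal
beta model of \citet{lrs}. If $L_i$ has no atoms, it is a random threshold graph
\citep{dhj}.

\begin{theorem}\label{thm:exch}
An exchangeable network is summarized if and only if its law is a mixture of
two-scale beta models.
\end{theorem}

\begin{proof}
Given $(L_i,\Theta_i)$, the law \eqref{eq:twoscale} is the limit as
$K\to\infty$ of the beta models with $\alpha_i=\exp(KL_i+\Theta_i)$. Limits and
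mixtures of summarized laws are summarized.

In the other direction we pass through a functional equation, as
\citet{lauritzen03} does for matrices. An exchangeable network is a mixture of
networks in which, given independent uniform variables $U_i$ on $[0,1]$, the
edges are independent with probabilities $W(U_i,U_j)$ for a symmetric measurable
function $W$. The term of the mixture is determined by the limiting subgraph
densities \citep{aldous,dj}. These densities are invariant, and conditioning on
invariant quantities preserves the property of being summarized. So we may fix
$W$.

Let $W^k$ denote the kernel of the $k$th power of the integral operator $W$. For
$k\ge2$, the variable $W^k(U_i,U_j)$ is the limit in $L^2$ of the density of
paths of length $k$ from $i$ to $j$ among the first $n$ vertices. Changing
finitely many edges changes this density by $O(1/n)$, so the limit has an
invariant version. The eigenvalues of $W$ are square-summable and lie in
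$[-1,1]$. Hence the operators $W-W(\mathrm{Id}-W^2)^N$, which are linear
combinations of $W^3,W^5,\dots$, have kernels converging to $W$ in $L^2$. It
follows that each $W(U_i,U_j)$ has an invariant version, and so the product law
with these edge probabilities is almost surely summarized. Replacing edges
$ac,bd$ by $ad,bc$ preserves degrees. Writing $\bar W=1-W$, we conclude that
almost everywhere
\begin{multline}\label{eq:functional}
W(u,y)\,W(u',y')\,\bar W(u,y')\,\bar W(u',y)\\
=W(u,y')\,W(u',y)\,\bar W(u,y)\,\bar W(u',y').
\end{multline}
The following lemma, proved in Appendix~\ref{app:functional}, solves this
equation.

\begin{lemma}\label{lem:functional}
Let $W:[0,1]^2\to[0,1]$ be symmetric and measurable, and suppose that it
satisfies \eqref{eq:functional} almost everywhere. Then there are measurable
real functions $L$ and $\Theta$ such that, almost everywhere, $W(u,y)$ is given
by \eqref{eq:twoscale} with $(L_i,\Theta_i)=(L(u),\Theta(u))$ and
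$(L_j,\Theta_j)=(L(y),\Theta(y))$.
\end{lemma}

Taking $\nu$ to be the law of $(L(U_1),\Theta(U_1))$ completes the proof.
\end{proof}

\section{Blocks without recurrence}\label{sec:transient}

We return to arrays and show that recurrence cannot be dropped from
Theorems~\ref{thm:main} and~\ref{thm:definetti}.

\begin{example}[A renewal array]\label{ex:renewal}
Let $I$ be the odd and $J$ the even positive integers, and let
$\gamma=(\sqrt5-1)/2$, so that $\gamma+\gamma^3+\gamma^5+\cdots=1$. Let
$1=Z_0<Z_1<\cdots$ have independent gaps, equal to the odd number $g$ with
probability $\gamma^g$. Direct the edges $Z_m\to Z_{m+1}$ upward, and direct
every other edge between $I$ and $J$ from its larger to its smaller end.

The arrays of this form are those in which exactly one edge leaves
$\{1,\dots,n\}$, for every $n$. Reversing a directed cycle preserves this
property. The entries not inside $\{1,\dots,n\}$ determine the last point $z$ of
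the path in this set. Given these entries, all increasing paths from $1$ to $z$
with odd gaps are equally likely, since each has weight $\gamma^{z-1}$. A move
inside $\{1,\dots,n\}$ permutes these paths, so the law is summarized. Permuting
finitely many gaps replaces one path from $1$ to some $Z_m$ by another, which
preserves margins. By the Hewitt--Savage zero--one law, the law is extreme.

The law is also irreducible. From a vertex off the path, unit downward steps
lead to the path. From the path, one reaches any vertex by climbing far enough
and then taking a single downward edge. However, every row has finitely many
ones and every column has finitely many zeros, so neither kind of recurrence
holds. Row $1$ almost surely contains exactly one entry equal to one, so the law
is not a mixture of Rasch models.
\end{example}

\section{Conclusion}

We have reduced the description of summarized arrays to that of irreducible
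blocks, and we have determined every block in which two rows or two columns
differ infinitely often. The resulting representation needs no exchangeability,
and it covers all summarized arrays that are stationary in one index. The same
comparison of two rows characterizes mixtures of beta models with
$v(\alpha)=\infty$. For exchangeable networks, the two-scale beta models give
the complete answer.

The infinite blocks without recurrence remain to be understood. The simplest
case is that of Example~\ref{ex:renewal}, where each row has finitely many ones
and each column has finitely many zeros. These counts are invariant, so they are
constant under an extreme law. We conjecture that they determine the law, but we
have not proved this. It would also be of interest to know which sequences of
counts can occur.

\begin{thebibliography}{99}

\bibitem[Aldous(1981)]{aldous}
Aldous, D.~J. (1981). ``Representations for partially exchangeable arrays of
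random variables.'' \emph{Journal of Multivariate Analysis}, 11: 581--598.

\bibitem[Barber et~al.(2024)]{barber}
Barber, R.~F., Cand\`es, E.~J., Ramdas, A., and Tibshirani, R.~J. (2024). ``De
Finetti's theorem and related results for infinite weighted exchangeable
sequences.'' \emph{Bernoulli}, 30: 3004--3028.

\bibitem[Broderick et~al.(2013)]{bpj}
Broderick, T., Pitman, J., and Jordan, M.~I. (2013). ``Feature allocations,
probability functions, and paintboxes.'' \emph{Bayesian Analysis}, 8: 801--836.

\bibitem[Chatterjee et~al.(2011)]{cds}
Chatterjee, S., Diaconis, P., and Sly, A. (2011). ``Random graphs with a given
degree sequence.'' \emph{Annals of Applied Probability}, 21: 1400--1435.

\bibitem[Darroch(1964)]{darroch}
Darroch, J.~N. (1964). ``On the distribution of the number of successes in
independent trials.'' \emph{Annals of Mathematical Statistics}, 35: 1317--1321.

\bibitem[Diaconis and Freedman(1980)]{df80}
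Diaconis, P. and Freedman, D. (1980). ``De Finetti's theorem for Markov
chains.'' \emph{Annals of Probability}, 8: 115--130.

\bibitem[Diaconis et~al.(2008)]{dhj}
Diaconis, P., Holmes, S., and Janson, S. (2008). ``Threshold graph limits and
random threshold graphs.'' \emph{Internet Mathematics}, 5: 267--320.

\bibitem[Diaconis and Janson(2008)]{dj}
Diaconis, P. and Janson, S. (2008). ``Graph limits and exchangeable random
graphs.'' \emph{Rendiconti di Matematica}, 28: 33--61.

\bibitem[Dynkin(1978)]{dynkin}
Dynkin, E.~B. (1978). ``Sufficient statistics and extreme points.''
\emph{Annals of Probability}, 6: 705--730.

\bibitem[Fischer(1981)]{fischer}
Fischer, G.~H. (1981). ``On the existence and uniqueness of maximum-likelihood
estimates in the Rasch model.'' \emph{Psychometrika}, 46: 59--77.

\bibitem[Lauritzen(1988)]{lauritzen88}
Lauritzen, S.~L. (1988). \emph{Extremal Families and Systems of Sufficient
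Statistics}. Lecture Notes in Statistics 49. Springer.

\bibitem[Lauritzen(2003)]{lauritzen03}
Lauritzen, S.~L. (2003). ``Rasch models with exchangeable rows and columns.'' In
\emph{Bayesian Statistics 7}. Oxford University Press.

\bibitem[Lauritzen(2008)]{lauritzen08}
Lauritzen, S.~L. (2008). ``Exchangeable Rasch matrices.'' \emph{Rendiconti di
Matematica}, 28: 83--95.

\bibitem[Lauritzen et~al.(2018)]{lrs}
Lauritzen, S., Rinaldo, A., and Sadeghi, K. (2018). ``Random networks, graphical
models and exchangeability.'' \emph{Journal of the Royal Statistical Society,
Series B}, 80: 481--508.

\bibitem[Pitman(1978)]{pitman78}
Pitman, J. (1978). ``An extension of de Finetti's theorem.'' \emph{Advances in
Applied Probability}, 10: 268--270.

\bibitem[Pitman(1997)]{pitman97}
Pitman, J. (1997). ``Probabilistic bounds on the coefficients of polynomials
with only real zeros.'' \emph{Journal of Combinatorial Theory, Series A}, 77:
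279--303.

\bibitem[Rasch(1960)]{rasch}
Rasch, G. (1960). \emph{Probabilistic Models for Some Intelligence and
Attainment Tests}. Danish Institute for Educational Research.

\bibitem[Ryser(1957)]{ryser}
Ryser, H.~J. (1957). ``Combinatorial properties of matrices of zeros and ones.''
\emph{Canadian Journal of Mathematics}, 9: 371--377.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:column}}\label{app:column}

Let $S$ be a finite sum of independent Bernoulli variables, with mean $\mu$ and
variance $\sigma^2>0$. We use three facts, all reviewed in \citet{pitman97}. The
law of $S$ is log-concave. If $\mu$ is an integer, then it is a mode of $S$
\citep{darroch}. And with $\phi$ the standard normal density and $C$ a universal
constant,
\begin{equation}\label{eq:llt}
\sup_k\big|\sigma P(S=k)-\phi((k-\mu)/\sigma)\big|\le C/\sigma.
\end{equation}

\paragraph{Parts (1) and (2) when $v(\alpha)<\infty$.}
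Each $Q_t$ is $\alpha$-canonical, and by the definition of $T$ it avoids the
constant vectors. Now let $Y$ be $\alpha$-canonical and almost surely not
constant. For distinct rows $i$ and $k$,
\[
P(Y_i=1,\ Y_k=0)=\frac{\alpha_i}{\alpha_k}P(Y_i=0,\ Y_k=1)
\le\frac{\alpha_i}{\alpha_k}.
\]
Both $\sum_{\alpha_i\le1}\alpha_i$ and $\sum_{\alpha_i>1}1/\alpha_i$ are at most
$4v(\alpha)$. So on the event $\{Y_k=0\}$, only finitely many $i$ with
$\alpha_i\le1$ have $Y_i=1$. Likewise, on the event $\{Y_k=1\}$, only finitely
many $i$ with $\alpha_i>1$ have $Y_i=0$. Since $Y$ contains both a zero and a
one, $Y\in\mathcal Y$ almost surely.

If $y,y'\in\mathcal Y$ have the same score, then letting $A$ increase to $I$ in
the definition of a canonical law gives
$P(Y=y)=P(Y=y')\prod_i\alpha_i^{y_i-y'_i}$. The same relation holds for $B_1$.
Hence the conditional law of $Y$ given score $t$ is $Q_t$. For part (2), let
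$\tau$ be the score on $\mathcal Y$ and $+\infty$ elsewhere.

\paragraph{Parts (1) and (2) when $v(\alpha)=\infty$.}
We condition on a partial sum, apply reverse martingale convergence, and
identify the limit through sums of independent Bernoulli variables.
\citet{bpj} use this technique for arrays whose column sums alone are
sufficient.

Take $I=\N$ and $S_n=Y_1+\dots+Y_n$. Let $\mu_n(t)$ and $\sigma_n^2(t)$ be the
mean and variance of $S_n$ under $B_t$. Since
\[
p_i(t)(1-p_i(t))\ge\min\{t,1/t\}\,\frac{\alpha_i}{(1+\alpha_i)^2},
\]
we have $\sigma_n(t)\to\infty$, uniformly on compact subsets of $(0,\infty)$. In
particular, the canonical law $B_t$ avoids the constant vectors. Define
$\hat t_n\in[0,\infty]$ by $\mu_n(\hat t_n)=S_n$, and put
$\tau=\limsup_n\hat t_n$. Finite permutations do not change $\tau$.

Under $B_t$, Kolmogorov's strong law gives $(S_n-\mu_n(t))/\sigma_n^2(t)\to0$.
For fixed $t'\ne t$ we have $|\mu_n(t')-\mu_n(t)|\ge c\,\sigma_n^2(t)$, where
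$c>0$ does not depend on $n$. As $\mu_n$ is increasing, $\hat t_n\to t$ almost
surely. This proves part (2).

Now let $Y$ be $\alpha$-canonical and almost surely not constant, so that
$0<\hat t_n<\infty$ for large $n$. Let $\mathcal F_n$ be generated by
$S_n,Y_{n+1},Y_{n+2},\dots$, and let $\mathcal F_\infty=\bigcap_n\mathcal F_n$.
On $\{S_n=k\}$, the conditional law of $(Y_1,\dots,Y_n)$ given $\mathcal F_n$ is
$B_t(\,\cdot\mid S_n=k)$ for every $t$. By reverse martingale convergence, the
conditional probabilities of cylinder sets converge almost surely to those given
$\mathcal F_\infty$. Fix an outcome at which they converge, write $k_n$ for the
value of $S_n$, and pass to a subsequence along which
$\hat t_n\to t\in[0,\infty]$.

Suppose that $0<t<\infty$. The conditional probability of
$(Y_1,\dots,Y_m)=y$ is
\[
B_{\hat t_n}\big((Y_1,\dots,Y_m)=y\big)\,
\frac{B_{\hat t_n}(S_n-S_m=k_n-\sum_iy_i)}{B_{\hat t_n}(S_n=k_n)}.
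\]
In the fraction, each sum is evaluated within $m$ of its mean, and the two
variances tend to infinity and differ by at most $m$. By \eqref{eq:llt} the
fraction tends to one, so the limit law is $B_t$.

Suppose instead that $t=0$. Under $B_{\hat t_n}$, the integer $k_n$ is a mode of
$S_n$, so
\[
B_{\hat t_n}(S_n=k_n)\ge B_{\hat t_n}(S_n=k_n-1)
\ge(1-p_i(\hat t_n))\,B_{\hat t_n}(S_n-Y_i=k_n-1).
\]
It follows that $B_{\hat t_n}(Y_i=1\mid S_n=k_n)\le\alpha_i\hat t_n\to0$, and
the limit law is carried by the zero vector. Symmetrically, $t=\infty$ gives the
vector of ones. Both cases have probability zero by assumption. Hence the
conditional law given $\mathcal F_\infty$ is almost surely some $B_t$ with
$0<t<\infty$, which proves part (1).

\paragraph{Part (3).}
If $v(\alpha)=\infty$, then
\[
Q_t(Y_a\ne Y_b)=\frac{(\alpha_a+\alpha_b)\,t}{(1+\alpha_at)(1+\alpha_bt)},
\]
and the claim follows. If $v(\alpha)<\infty$, let $\rho_l=B_1(Y_a+Y_b=l)>0$ for
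$l=0,1,2$. Let $g$ be the mass function, under $B_1$, of the score minus
$Y_a+Y_b$. Then
\[
h(t)=\rho_0\,g(t)+\rho_1\,g(t-1)+\rho_2\,g(t-2),\qquad
Q_t(Y_a\ne Y_b)=\frac{\rho_1\,g(t-1)}{h(t)}.
\]
The function $g$ is a limit of log-concave mass functions and is supported on an
interval, so it is unimodal. If $t-1$ is at most its mode, then
$h(t-1)\le g(t-1)$; otherwise $h(t+1)\le g(t-1)$. On the other hand,
$h(t-1)\ge\rho_0\,g(t-1)$ and $h(t+1)\ge\rho_2\,g(t-1)$. Therefore
\[
\rho_1\,w(t)\le Q_t(Y_a\ne Y_b)\le\frac{\rho_1}{\min\{\rho_0,\rho_2\}}\,w(t),
\]
as required. \qed

\section{Proof of Lemma~\ref{lem:functional}}\label{app:functional}

Put $\kappa=\ind\{W>0\}+\ind\{W=1\}$ and $s(y)=\int_0^1\kappa(u,y)\,du$.

\paragraph{Ordering the points.}
Consider a triple $(u,y,y')$ for which \eqref{eq:functional} holds for almost
every $u'$, and suppose that $W(u,y)>0$ and $W(u,y')<1$. If such a $u'$ had
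$\kappa(u',y)<\kappa(u',y')$, the left side of \eqref{eq:functional} would be
positive. The right side would then be positive too, forcing
$\kappa(u',y)=\kappa(u',y')=1$, a contradiction. So
$\kappa(\cdot,y)\ge\kappa(\cdot,y')$ almost everywhere. Thus $s(y)\ge s(y')$,
with equality only if these two functions agree almost everywhere. By Fubini's
theorem, for almost every $(u,y,y')$,
\begin{equation}\label{eq:order}
\begin{aligned}
\kappa(u,y)>\kappa(u,y')&\implies s(y)>s(y'),\\
\kappa(u,y)=\kappa(u,y')=1&\implies s(y)=s(y').
\end{aligned}
\end{equation}

\paragraph{The function $L$.}
Write $|\cdot|$ for Lebesgue measure, and define
\[
R(y)=|\{y':s(y')>s(y)\}|+|\{y':s(y')\ge s(y)\}|.
\]
Since $W$ is symmetric,
$s(u)=|\{y':\kappa(u,y')=2\}|+|\{y':\kappa(u,y')\ge1\}|$. For almost every
$(u,y)$, we therefore obtain from \eqref{eq:order}
\begin{align*}
\kappa(u,y)=1&\implies s(u)=R(y),\\
\kappa(u,y)=2&\implies s(u)\ge2\,|\{s\ge s(y)\}|\ge R(y),\\
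\kappa(u,y)=0&\implies s(u)\le2\,|\{s>s(y)\}|\le R(y).
\end{align*}
In the last two lines, $s(u)=R(y)$ requires that $s(y)$ is not an atom of the
law of $s$ and that $|\{s\ge s(y)\}|=s(u)/2$. For fixed $u$ this happens only on
a null set of $y$, because the closed interval between any two such values of
$s(y)$ carries no mass. Hence $s(u)-R(y)$ has the sign of $\kappa(u,y)-1$ almost
everywhere. By symmetry, so does $s(y)-R(u)$. With $L=s-R$, it follows that
$L(u)+L(y)$ has the sign of $\kappa(u,y)-1$ almost everywhere.

\paragraph{The function $\Theta$.}
Up to a null set, the region where $L(u)+L(y)=0$ is the union of the countably
many sets $\{L=c\}\times\{L=-c\}$ of positive measure. On each of them
$\lambda=\log(W/\bar W)$ is finite almost everywhere, and \eqref{eq:functional}
gives
\[
\lambda(u,y)+\lambda(u',y')=\lambda(u,y')+\lambda(u',y).
\]
Fixing a typical pair $(u',y')$, we can write $\lambda(u,y)=f(u)+g(y)$ almost
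everywhere on that set. The sets $\{L=c\}$ are disjoint, so a single pair of
measurable functions $f,g$ serves for all $c$; we set them to zero where they
are not needed. By symmetry, also $\lambda(u,y)=f(y)+g(u)$. Averaging the two
expressions gives $\lambda(u,y)=\Theta(u)+\Theta(y)$ with $\Theta=(f+g)/2$. \qed

\end{document}
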